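# Stationary Branching Patterns of Arbitrary Tree Shape in Aggregation Dynamics Using Phase Wave Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary states of a slime mold model for the phase $\phi$ and the cell concentration $n$ are studied analytically. It is proved that a uniform supply of cells maintains branching patterns for all values of the model coefficients, in a large circular dish with a central outlet. Every finite planar tree occurs as the shape of the high-concentration region, for a suitable and arbitrarily small modulation of the phase at the outlet. The concentration profile is obtained in closed form, up to an arbitrarily small error.

## 1. Introduction

Starving cells of *Dictyostelium discoideum* relay waves of cAMP and crawl toward the source of the waves. On the way they gather into streams, which join one another like the tributaries of a river. The continuum description of chemotactic aggregation goes back to Keller and Segel [1]. Van Oss et al. obtained streams in simulations that include the cAMP kinetics [2]. Levine and Reynolds [3] and Höfer and Maini [4] explained their onset as a linear instability. Sakaguchi and Maeyama introduced a simpler model in which the cells climb the gradient of the oscillation phase [5,6], and found an exact one-dimensional aggregate [5]. Sakaguchi and Kusagaki added a uniform supply of cells to this model and observed a stationary pattern resembling a river network [7]. Their evidence is a simulation at one set of parameters. To our knowledge, it has not been proved that stationary branching solutions exist, and it is not known which networks can occur.

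Related structures are known in other fields. The stationary equations have the form of a focusing mean field game, for which existence and concentration at points have been studied [8,9]. Sums of exponentials describe Y-shaped solitons [10] and tree-shaped solitons [11] of the Kadomtsev–Petviashvili equation, and also the merging of Burgers shocks [12]. We borrow that ansatz and its geometric interpretation. Our reduced equations are a variant, with unequal diffusion constants and a source, of the Broer–Kaup system, which appears in soliton fusion [13] and in mean field games [14].

In this study, we prove that the model with uniform supply has stationary solutions realizing any prescribed planar tree. The solutions satisfy the full two-dimensional equations, including the saturation of the frequency.

## 2. Two-dimensional Model and Exact Branching Solutions

The model of Ref. [7] is

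$$\frac{\partial\phi}{\partial t}=\frac{n}{1+\gamma n}+\nu\nabla^2\phi+g(\nabla\phi)^2,\tag{1}$$

$$\frac{\partial n}{\partial t}=D\nabla^2n-c\nabla\cdot(n\nabla\phi)+f.\tag{2}$$

The coefficients $\nu,g,D,c>0$ and $\gamma\ge0$ are arbitrary and fixed throughout, and $f$ is the supply rate. A solution is called stationary with frequency $\Omega>0$ if $n$ and $\phi-\Omega t$ do not depend on time. We measure lengths in units of $(2D/c)\sqrt{g/\Omega}$ and put

$$a=\frac{c\nu}{2gD},\qquad \phi=\Omega t-\frac{2D}{c}w,\qquad n=(1+a)\Omega N.$$

The stationary equations become

$$\frac{(1+a)N}{1+\tilde\gamma N}-a\nabla^2w+|\nabla w|^2=1,\tag{3}$$

$$\nabla^2N+2\nabla\cdot(N\nabla w)+F=0,\tag{4}$$

where $\tilde\gamma=(1+a)\gamma\Omega$ and $F=4gDf/\{(1+a)c^2\Omega^2\}$.

The origin of branching can be seen in a family of exact solutions for $\gamma=0$. For a finite positive measure $P$ on the unit vectors $\mathbf e$, let

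$$w=\ln\int e^{\mathbf e\cdot\mathbf x}\,dP(\mathbf e),\qquad N=\nabla^2w.\tag{5}$$

Since $\nabla^2e^w=e^w$, we have $N=1-|\nabla w|^2\ge0$, and Eq. (3) holds for every $a$. Applying the Laplacian to this relation gives $\nabla^2N=-2\sum_{i,j}w_{ij}^2-2\nabla w\cdot\nabla N$. Hence Eq. (4) holds with

$$F=-4(w_{xx}w_{yy}-w_{xy}^2)\le0.$$

Two directions $(\cos\alpha,\pm\sin\alpha)$ of equal weight give $F=0$ and a straight stream $N=\sin^2\alpha/\cosh^2(y\sin\alpha)$ with flux $2\sin2\alpha$. The case $\alpha=\pi/2$ is the aggregate of Ref. [5]. Three directions give a Y-shaped junction, and more directions give networks.

These networks are fed from infinity and lose cells at their junctions. The total loss is at most four times the area of the convex hull of the directions, because $w$ is convex and $\nabla w$ lies in that hull. If the directions span a small angle $\epsilon$, the loss is $O(\epsilon^3)$ while the flux is of order $\epsilon$. This suggests looking for slender trees when the supply is uniform.

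## 3. Stationary Branching Patterns

From now on $f$ is a positive constant. Take numbers $0<\delta<S$ and an integer $M$, and put $\rho_0=1/(2S)$ and $\rho_1=1/(2\delta)$. In polar coordinates $(r,\theta)$, the dish is the annulus $M^2\rho_0\le r\le M^2\rho_1$. We require

$$\partial_r\phi=\partial_rn=0\ \text{ on the outer circle},\qquad \partial_rn=0,\ \ \partial_r\phi<0\ \text{ on the inner circle}.\tag{6}$$

The outer circle is a closed wall, and the drift carries cells out across the inner circle. All cells therefore come from the uniform supply. The inner circle also acts as a pacemaker, whose phase profile is chosen in the construction. Its frequency and a unit of concentration are set to

$$\Omega=\frac{M^2\rho_1}{c}\sqrt{\frac{gDf}{1+a}},\qquad n_1=\frac{\rho_1}{c}\sqrt{(1+a)gDf}.\tag{7}$$

We use the variables $\rho=r/M^2$, $\eta=M\theta$ and $s=1/(2\rho)\in[\delta,S]$. A prime denotes $\partial/\partial\eta$.

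For a continuous $2\pi$-periodic function $V$, the small-angle form of Eq. (5) is

$$U=\ln\int_{-\infty}^{\infty}e^{V(\xi)-(\xi-\eta)^2/4s}\frac{d\xi}{\sqrt{4\pi s}},\qquad u_V=2s+4s^2U''.\tag{8}$$

Differentiation shows that $u_V$ is the variance of $\xi$ under the probability density proportional to $\exp\{V(\xi)-\rho(\xi-\eta)^2/2\}$.

**Theorem 1.** *Let $V$ be smooth and $2\pi$-periodic, and let $S,\beta>0$. For every sufficiently small $\delta$ there are $M_0$ and $f_0>0$ with the following property. For all $M\ge M_0$ and $0<f<f_0$, Eqs. (1), (2) and (6) have a classical stationary solution with $n>0$ and frequency (7). It is invariant under rotation by $2\pi/M$ and satisfies*

$$|n/n_1-u_V|<\beta,\qquad |w'-U'|<\beta\tag{9}$$

*in the whole annulus. If $\gamma=0$, one can take $f_0=\infty$.*

By a tree we mean a finite planar tree with no vertex of degree two, rooted at a vertex of degree one. The edge at the root is the trunk, and the other vertices of degree one are the tips.

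**Theorem 2.** *Every tree has a drawing in a plane $(\lambda,\eta)$ with its tips on $\lambda=1$, its junctions in $1/2<\lambda<1$ and its trunk running to $\lambda=0$, such that the following holds. The translates of the drawing by multiples of $2\pi$ in $\eta$ are disjoint; call their union $\Sigma$. For every $0<\beta<1/2$ there are $R,S,\delta,M_0$ and $f_0$ such that, for all $M\ge M_0$ and $0<f<f_0$, Eqs. (1), (2) and (6) have a stationary solution with $n>0$ and the following properties, where $\lambda=\rho/R$ and $n_*$ is a threshold.*

1. *The annulus contains the ring $1/2\le\lambda\le2$.*
2. *$n>n_*$ at all points of $\Sigma$ with $1/2\le\lambda\le1-\beta$.*
3. *$n<n_*$ at all points with $\lambda\ge1/2$ whose distance from $\Sigma$ in the $(\lambda,\eta)$ plane is at least $\beta$.*
4. *The phase varies by less than $\beta$ along the inner circle.*

Thus, outside a central zone, the region $n>n_*$ traces $M$ copies of the prescribed tree. We deduce Theorem 2 here and prove Theorem 1 in Sec. 4.

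*Proof of Theorem 2.* Let the tree have $l$ tips, and put $\xi_j=2\pi j/l$. Assign the interval $[\xi_{j-1},\xi_j]$ to the $j$th tip in planar order. Assign to each edge the union $[\xi_-,\xi_+]$ of the intervals of the tips upstream of it. Give the junctions levels in $(1/2,1)$ that increase away from the root. The root has level 0 and the tips have level 1.

The edges crossing a level $\lambda$ define a partition of $[0,2\pi]$, which we extend periodically. At the level of a junction we use the downstream edge. The partition becomes finer as $\lambda$ increases. Define

$$V_\lambda(\xi)=-\frac12\int_0^\lambda(\xi-\xi_-)(\xi_+-\xi)\,d\tilde\lambda,$$

where $[\xi_-,\xi_+]$ is the interval of level $\tilde\lambda$ containing $\xi$. This definition has two consequences.

- The function $V_\lambda-\lambda\xi^2/2$ is concave. It is linear on each interval of level $\lambda$ and has a strict corner at each endpoint.
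- We have $V_1\le V_\lambda$, with equality at these endpoints.

Consider $E(\xi)=V_1(\xi)-\lambda(\xi-\eta)^2/2$. For $\lambda>1$ it is strictly concave and has a single maximizer. For $\lambda\le1$ it lies below the concave polygonal function $V_\lambda-\lambda(\xi-\eta)^2/2$ and touches it at every corner. Hence $E$ has a single maximizer unless one side of the polygon is horizontal. In that case both ends of the side are maximizers. The side over $[\xi_-,\xi_+]$ is horizontal exactly when

$$\eta=\frac{\xi_-+\xi_+}{2}-\frac{V_1(\xi_+)-V_1(\xi_-)}{\lambda(\xi_+-\xi_-)}.\tag{10}$$

We draw each edge as the curve (10). At each level these curves are strictly ordered, because the corners are strict. At a junction the upstream curves meet the downstream curve, because their intervals lie under a single side of the polygon. The curves therefore form disjoint copies of the tree, and their union is $\Sigma$.

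For $V=RV_1$ and $\rho=R\lambda$, the function $u_V$ is the variance for the weight $e^{RE}$. Subtract a constant so that $\max E=0$.

Take first a point of $\Sigma$ with $1/2\le\lambda\le1-\beta$. On each $[\xi_j,\xi_{j+1}]$ we have $E_{\xi\xi}=1-\lambda\ge\beta$, so

$$E(\xi)\le\max\{E(\xi_j),E(\xi_{j+1})\}-\tfrac{\beta}{2}(\xi-\xi_j)(\xi_{j+1}-\xi).$$

Since $E$ decays quadratically, summation over $j$ gives $\int e^{RE}d\xi\le C/R$ for $R\ge1$. There are two maximizers at least $2\pi/l$ apart, and $E$ is uniformly Lipschitz near them. A neighborhood of radius $\pi/(2l)$ of either one therefore has weight at least $1/(CR)$. It follows that $u_V\ge8\sigma$, where $\sigma>0$ is independent of $R$ and of the point.

Take next the points at distance at least $\beta$ from $\Sigma$. Those with $1/2\le\lambda\le2$ form a compact set modulo $2\pi$, on which the maximizer is unique. The variance thus tends to zero there uniformly as $R\to\infty$. For $\lambda\ge2$ we use the Brascamp–Lieb inequality [15], by which a density $e^{-\Psi}$ with $\Psi-R\xi^2/2$ convex has variance at most $1/R$. We fix $R$ so large that $u_V\le\sigma/2$ at all these points.

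Now replace $RV_1$ by a smooth periodic $V$ within $(\ln2)/2$ of it. The probability density, and hence the variance, changes by at most a factor of 2. Since $e^U$ solves the heat equation on a circle, we can take $S>1/R$ so large that $U'$ is as small as we wish at $s=S$. Apply Theorem 1 with $\delta<1/(4R)$ and with a tolerance that is below $\sigma$ and small enough for property 4. All four properties then hold with $n_*=2\sigma n_1$. ∎

## 4. Construction of the Stationary Solutions

We prove Theorem 1 by solving a limit problem with $\delta=0$ and $M=\infty$. The solution is then continued to $\delta>0$, and finally to finite $M$.

### 4.1 Scaled equations

Put $\epsilon=1/M$, $\Gamma=\gamma n_1$ and $u=n/n_1$. By Eq. (7), $N=\epsilon^2u$ and $F=4\epsilon^4/\rho_1^2$. The boundary layer at the wall is taken into account by writing

$$w=\int b\,dr+W(\rho,\eta),\qquad b=\tanh\frac{\rho_1-\rho}{a\epsilon^2},$$

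where $b^2-a\,\partial_rb=1$. With $v=W'$, $p_1=\epsilon W_\rho$ and $p_2=\epsilon u_\rho$, Eqs. (3) and (4) are exactly

$$\mathcal AW\equiv-\frac{a\epsilon^2}{\rho}(\rho W_\rho)_\rho+2bW_\rho-\frac{aW''}{\rho^2}=\frac{ab}{\rho}-\frac{(1+a)u}{1+\Gamma u}-\frac{v^2}{\rho^2}-p_1^2,\tag{11}$$

$$\mathcal Bu\equiv-\frac1\rho\{\rho(\epsilon^2u_\rho+2bu)\}_\rho-\frac{u''}{\rho^2}=\frac4{\rho_1^2}+\frac{2(uv)'}{\rho^2}+2p_1p_2+\frac{2\epsilon^2u}{\rho}(\rho W_\rho)_\rho.\tag{12}$$

The equalities in Eq. (6) become $W_\rho(\rho_1)=0$ and $u_\rho(\rho_0)=u_\rho(\rho_1)=0$.

Let $\langle\cdot\rangle$ be the average over $\eta$, and let $\Pi$ subtract this average. Write $m=\rho u=\langle m\rangle+\mu'$ with $\langle\mu\rangle=0$. Setting $\epsilon=\Gamma=0$, $b=1$ and $u(\rho_1)=0$ gives $\langle m\rangle=\bar m\equiv1-\delta^2/s^2$ and the reduced equations

$$\mu_s=\mu''+2\bar mv+2\Pi(\mu'v),\qquad \mu(\delta)=0,\tag{13}$$

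$$v_s+av''=(v^2)'+\frac{1+a}{2s}\mu''.\tag{14}$$

The key step is the substitution $\mu=2sv+\delta\chi$, which turns them into

$$v_s=v''+\frac{(1+a)\delta}{2s}\chi''+(v^2)',\qquad \chi_s+a\chi''=-\frac{2\delta}{s^2}v+2\Pi(v\chi'),\qquad \chi(\delta)=-2v(\delta).\tag{15}$$

For small $\delta$ the first equation is close to the Burgers equation, of which $U'$ is a solution. At the inner circle we impose $\chi(S)=h$, that is,

$$2Sv(S)=\mu(S)-\delta h.\tag{16}$$

Here $h$ belongs to the space $\mathcal H$ of real trigonometric polynomials with zero average.

For functions of $(s,\eta)$ whose Fourier coefficients $u_q(s)$ are continuous, let $X^j$ be the space with norm

$$\|u\|_j^2=\sum_{q\in\mathbb Z}(1+q^2)^j\sup_s|u_q(s)|^2.$$

The Sobolev spaces on the circle are denoted by $H^j$, and a subscript 0 means zero average. We use three elementary facts.

- For $j\ge1$, $X^j$ is a Banach algebra of continuous functions, by the same convolution estimate as for $H^j$.
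- A bounded set in $X^{j+1}$ is precompact in $X^j$ if each Fourier coefficient is equicontinuous on it.
- If $u_s=u''+G$, then $\sup|u_q|\le|u_q(0)|+\|G_q\|_{L^2}/|q|$ for $q\ne0$. Hence the usual $H^j$ energy solutions of the parabolic equations below belong to $X^j$.

We also use the Leray–Schauder degree [16], through the following principle.

**Continuation principle.** *Let $K$ and $K_t$ be continuous compact maps on the closure of a bounded open set $\mathcal O$ in a Banach space, and let $K$ have no fixed point on $\partial\mathcal O$. Suppose that for all $t_i\to0$ and $z_i\in\overline{\mathcal O}$ the sequence $K_{t_i}z_i$ is precompact, and that it tends to $Kz$ whenever $z_i\to z$. Then $I-K_t$ and $I-K$ have the same degree on $\mathcal O$ for small $t$.*

Indeed, if convex combinations of $K_{t_i}$ and $K$ had fixed points on $\partial\mathcal O$, a subsequence would converge to a fixed point of $K$ there.

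### 4.2 The limit $\delta=0$

For $z=(v,\zeta)\in\mathcal Z=X_0^3\times X_0^3$ on $0\le s\le S$, define $K_0(z,h)=(v^+,\zeta^+)$ by

$$\zeta^+_s+a\zeta^{+\prime\prime}=2\Pi(v\zeta'),\quad \zeta^+(S)=h,\qquad v^+_s=v^{+\prime\prime}+(v^2)',\quad v^+(0)=-\tfrac14\zeta^+(0).\tag{17}$$

The factor $1/4$ is derived in Sec. 4.3. The right-hand sides lie in $X^2$, and solving mode by mode gains a factor $q^{-2}$. Thus $K_0$ is a quadratic map into $X^4\times X^4$, and it is compact in $z$.

**Lemma 1.** *There is a solution $z_*=(v_*,\zeta_*)=K_0(z_*,h_*)$ with $h_*\in\mathcal H$ and with $v_*$ arbitrarily close to $U'$ in $X^3$. There is also a bounded linear map $\ell:\mathcal Z\to\mathcal H$ of finite rank such that $z_*$ is a nondegenerate fixed point of $z\mapsto K_0(z,h(z))$, where $h(z)=h_*+\ell(z-z_*)$.*

*Proof.* We combine approximate controllability with a fixed point argument, a method used by Fabre, Puel and Zuazua [17].

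For $\alpha\in H_0^2$, let $v$ solve $v_s=v''+(v^2)'$ with $v(0)=\alpha$. By the Hopf–Cole formula [12], $v$ exists globally and depends continuously on $\alpha$, both in $H^2$ and in $H^3$. The choice $\alpha=V'$ gives $v=U'$. Let $\zeta$ solve $\zeta_s+a\zeta''=2\Pi(v\zeta')$ backward from $\zeta(S)=h$, and put $T_\alpha h=\zeta(0)$. Since $\|v\zeta'\|_{H^2}\le C\|v\|_{H^2}\|\zeta\|_{H^3}$, energy estimates show that $T_\alpha h\in H_0^3$ depends continuously on $\alpha\in H^2_0$.

We claim that $T_\alpha\mathcal H$ is dense in $H^3_0$. Fix $s_0\in(0,S)$, and suppose that $\psi(s_0)\in L_0^2$ is orthogonal to $\zeta(s_0)$ for all $h$. Continue $\psi$ forward by $\psi_s=a\psi''+2(v\psi)'$. Then $\langle\psi\zeta\rangle$ is constant, so $\psi(S)=0$. The backward uniqueness theorem [18] states that a strong solution of $\|\psi_s-a\psi''\|_{L^2}\le C\|\psi\|_{H^1}$ that vanishes at the final time vanishes identically. Hence $\psi(s_0)=0$, and the values $\zeta(s_0)$ are dense in $L^2_0$. The propagator of $\zeta$ from $s_0$ to 0 is bounded from $L^2$ to $H^3$ by parabolic smoothing. It also tends strongly to the identity on $H^3$ as $s_0\to0$. The claim follows.

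Let $\mathcal C$ be a small closed ball about $V'$ in $H_0^3$. It is convex, and it is compact in the $H^2$ topology. For each $\alpha\in\mathcal C$ there is an $h$ for which $-T_\alpha h/4$ lies in the open ball, and the same $h$ works in an $H^2$ neighborhood of $\alpha$. A finite partition of unity gives a continuous choice $h_\alpha$ with $-T_\alpha h_\alpha/4\in\mathcal C$. Schauder's theorem gives a fixed point $\alpha_*=-T_{\alpha_*}h_{\alpha_*}/4$, which defines $z_*$ and $h_*$.

At this point let $J=I-\partial_zK_0$, a Fredholm operator of index zero. We show that $J\hat z-\partial_hK_0\hat h=(d_1,d_2)$ can be solved for every $(d_1,d_2)\in\mathcal Z$, with $\hat h\in\mathcal H$. With $\hat z=(d_1+\hat v,d_2+\hat\zeta)$, the equation reads

$$\hat v_s=\hat v''+2\{v_*(\hat v+d_1)\}',\qquad \hat\zeta_s+a\hat\zeta''=2\Pi\{v_*(\hat\zeta+d_2)'+(\hat v+d_1)\zeta_*'\},$$

with $\hat\zeta(S)=\hat h$ and $4\hat v(0)+\hat\zeta(0)=0$. Given $\hat\alpha=\hat v(0)\in H^3_0$, we solve the first equation forward and then the second backward. The remaining condition has the form

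$$(4+T_1)\hat\alpha+T_{\alpha_*}\hat h=\text{a given element of }H_0^3.$$

The linear operator $T_1$ is bounded from $H^3$ to $H^4$, so it is compact on $H_0^3$. The range of $4+T_1$ is therefore closed and has finite codimension. Its sum with the dense subspace $T_{\alpha_*}\mathcal H$ is all of $H_0^3$, as required.

Consequently, $\partial_hK_0$ maps some subspace $\mathcal H_1\subset\mathcal H$ isomorphically onto a complement of the range of $J$, and $\dim\mathcal H_1=\dim\ker J$. Let $\ell$ be a projection onto $\ker J$ followed by an isomorphism onto $\mathcal H_1$. Then $J-\partial_hK_0\,\ell$ is injective, and hence invertible. ∎

From now on $h=h(z)$. The degree of $I-K_0$ is $\pm1$ on every sufficiently small ball $B$ about $z_*$.

### 4.3 Uniform supply: $\delta>0$

Denote the two quadratic terms in Eq. (15) by $G_1$ and $G_2$. For a Fourier mode $q\ne0$, with the index omitted, the equations are

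$$v_s=-q^2v-k\chi+G_1,\qquad \chi_s=aq^2\chi-\frac{2\delta}{s^2}v+G_2,\qquad k=\frac{(1+a)q^2\delta}{2s}.$$

They are decoupled by the solution $y=y_q$ of the Riccati equation

$$y_s=(1+a)q^2y+ky^2-\frac{2\delta}{s^2},\qquad y(S)=0.$$

Backward comparison shows that $y$ exists on $[\delta,S]$ and that $0\le y\le2\delta/s\le2$. For fixed $q$, both $y$ and $k$ are bounded and tend to zero in $L^1$ as $\delta\to0$. Integrating the Riccati equation therefore gives $y(\delta)\to2$.

With $\chi=yv+\zeta$, we obtain the triangular system

$$\zeta_s=(aq^2+ky)\zeta+G_2-yG_1,\qquad \zeta(S)=h,\tag{18}$$

$$v_s=-(q^2+ky)v-k\zeta+G_1,\qquad v(\delta)=-\frac{\zeta(\delta)}{2+y(\delta)}.\tag{19}$$

For $z=(v,\zeta)\in\overline B$, compute $\chi$, $G_1$, $G_2$ and $h$ from $z$, and let $K_\delta z=(v^+,\zeta^+)$ be the solution of Eqs. (18) and (19). Here $[\delta,S]$ is identified with $[0,S]$ by an affine map.

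Both equations are damped in their direction of integration, and $0\le k\le(1+a)q^2/2$. Hence

$$\sup|v_q^+|+\sup|\zeta_q^+|\le C\{|h_q|+q^{-2}\sup(|G_{1,q}|+|G_{2,q}|)\},$$

with $C$ independent of $q$ and $\delta$. The images $K_\delta\overline B$ are thus uniformly bounded in $X^4\times X^4$, and each mode is uniformly Lipschitz in $s$.

Let $\delta_i\to0$ and $z_i\to z$. The contribution of $\chi-\zeta$ to each mode of $G_2$ is $O(\delta_i/s)$, so it tends to zero in $L^1$, as do $y$ and $k$. Also $2+y(\delta_i)\to4$. Each mode of $K_{\delta_i}z_i$ therefore converges uniformly to the solution of Eq. (17), and the $X^4$ bound gives convergence in $\mathcal Z$. By the continuation principle,

$$\deg(I-K_\delta,B)=\pm1\tag{20}$$

for all small $\delta$. We fix such a $\delta$. The constants below may depend on it.

### 4.4 Estimates uniform in $M$

Let $\mathcal A_q$ and $\mathcal B_q$ be the operators in Eqs. (11) and (12) acting on the mode $q$. Put $Q=(1+q^2)^{1/2}$, and let $|\cdot|_\infty$ be the maximum norm on $[\rho_0,\rho_1]$.

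**Lemma 2.** *For small $\epsilon$, all $q$ and all continuous $G$, the problems*

$$\mathcal A_qW=G,\quad W(\rho_0)=W_0,\quad W_\rho(\rho_1)=0;\qquad\qquad \mathcal B_qu=G,\quad u_\rho(\rho_0)=u_\rho(\rho_1)=0$$

*have unique solutions. With $C$ independent of $\epsilon$ and $q$,*

$$Q^2|W|_\infty+(1+\epsilon Q)|W_\rho|_\infty+\epsilon^2|W_{\rho\rho}|_\infty\le C(|G|_\infty+Q^2|W_0|),\tag{21}$$

*and $u$ obeys the same bound with $W_0=0$. Suppose that $\epsilon\to0$ with $q$ fixed, that $W_0$ converges, and that $G$ is bounded and converges weakly. Then $W$ and $u$ converge uniformly to the solutions of the first-order equations with $\epsilon=0$ and $b=1$, under the conditions $W(\rho_0)=\lim W_0$ and $u(\rho_1)=0$.*

*Proof.* We may take the data to be real. Since $\int(1-b)\,d\rho\le a\epsilon^2\ln2$,

$$\exp\Big(-\frac2{\epsilon^2}\int_{x}^{\tilde x}b\,d\rho\Big)\le4^ae^{-2(\tilde x-x)/\epsilon^2}\qquad(x\le\tilde x).\tag{22}$$

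It follows that $|Z|_\infty\le C|H|_\infty$ for each of the two problems

$$\epsilon^2Z_\rho+2bZ=H,\ \ Z(\rho_0)=0;\qquad\quad a\epsilon^2Z_\rho-2bZ=H,\ \ Z(\rho_1)=0.\tag{23}$$

For $\mathcal A_q$, the maximum principle gives $q^2|W|_\infty\le C(|G|_\infty+q^2|W_0|)$. The function $Z=\rho W_\rho$ solves the second problem in Eq. (23) with $H=aq^2W/\rho-\rho G$. This bounds $W_\rho$, and it also bounds $W$ when $q=0$.

For $\mathcal B_q$ with $q\neq0$, we use the barrier $\bar u=\exp(-\int_{\rho_0}^\rho b\,d\rho/\rho)$, which lies between $\rho_0/\rho_1$ and 1. For small $\epsilon$,

$$\frac{\mathcal B_q\bar u}{\bar u}=\frac{q^2-\epsilon^2b^2}{\rho^2}-\frac{2b(1-b)}{\rho}+\Big(2-\frac{\epsilon^2}{\rho}\Big)\frac{1-b^2}{a\epsilon^2}\ge\frac{q^2}{2\rho^2}.$$

Moreover $\bar u_\rho(\rho_0)<0$ and $\bar u_\rho(\rho_1)=0$. A positive maximum of $\pm u/\bar u$ therefore cannot lie at $\rho_0$, and the derivative of $u/\bar u$ vanishes at such a maximum. Evaluating the equation there gives $q^2|u|_\infty\le C|G|_\infty$.

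For every $q$, including $q=0$, integration from the wall now gives

$$|\epsilon^2u_\rho+2bu|\le C(\rho_1-\rho)|G|_\infty.$$

This bounds $u(\rho_0)$, since $u_\rho(\rho_0)=0$. Equation (22) then yields

$$|u(\rho)|\le C(\rho_1-\rho+\epsilon^2)|G|_\infty.\tag{24}$$

In particular $|b_\rho u|\le C|G|_\infty$. The function $Z=\rho u_\rho$ solves the first problem in Eq. (23) with $H=q^2u/\rho-\rho G-2(b+\rho b_\rho)u$, which bounds $u_\rho$.

In both problems, the equation now bounds $\epsilon^2$ times the second derivative. The interpolation inequality $\epsilon Q|u_\rho|_\infty\le C(Q^2|u|_\infty+\epsilon^2|u_{\rho\rho}|_\infty)$ completes Eq. (21). The bounds imply uniqueness, and uniqueness implies existence for linear two-point problems.

Finally, the solutions are uniformly Lipschitz. Every uniform limit solves the first-order equation in the sense of distributions, and Eq. (24) gives $u(\rho_1)=0$ in the limit. The limit is therefore unique. ∎

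### 4.5 The full equations

We take $(v,u,p_1,p_2)\in X_0^3\times X^2\times X^3\times X^1$ as independent unknowns. The relations

$$\rho u=\langle m\rangle+\mu',\qquad \mu=2sv+\delta\chi,\qquad \chi_q=y_qv_q+\zeta_q$$

define a linear isomorphism between $(v,u)$ and $(z,\langle m\rangle)$. Let $\mathcal O$ be the set where $z\in B$, $|\langle m\rangle-\bar m|_\infty<\delta$, $\|p_1\|_3<1$ and $\|p_2\|_1<1$. Define a map $P_{\epsilon,\Gamma}$ on $\overline{\mathcal O}$ in three steps, using the boundary conditions of Lemma 2.

1. Solve Eq. (11) for $W^*$, with $(v,u,p_1)$ on the right-hand side. At $\rho_0$, prescribe the function of zero average whose $\eta$ derivative is $\{\mu(S)-\delta h(z)\}/(2S)$.
2. Solve Eq. (12) for $u^+$, with $(v,u,p_1,p_2)$ and $W^*$ on the right-hand side.
3. Repeat step 1 with $u$ and $\mu$ replaced by $u^+$ and the corresponding $\mu^+$, keeping $h(z)$. Call the result $W^+$.

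The value of the map is $(W^{+\prime},u^+,\epsilon W^+_\rho,\epsilon u_\rho^+)$. For small $\Gamma$, the quotient $u/(1+\Gamma u)$ is a convergent power series in the algebras used here.

Lemma 2 gives the following bounds, uniformly for small $\epsilon$ and $\Gamma$.

- In step 1, the right-hand side is bounded in $X^2$ and the boundary value in $H^4$. Hence $W_\rho^*$ and $\epsilon^2(\rho W_\rho^*)_\rho$ are bounded in $X^2$.
- In step 2, the right-hand side is bounded in $X^1$. Hence $u^+$, $\epsilon u^+_\rho$ and $u_\rho^+$ are bounded in $X^3$, $X^2$ and $X^1$, respectively.
- In step 3, the right-hand side is bounded in $X^3$ and the boundary value in $H^5$. Hence $W^{+\prime}$ and $\epsilon W_\rho^+$ are bounded in $X^4$, and $W^+_\rho$ is bounded in $X^3$.

Every component gains one derivative in $\eta$ and has Lipschitz modes, so the map is continuous and compact. The modes of the first two components are Lipschitz uniformly in $\epsilon$. The last two components are $O(\epsilon)$ in their own spaces. This verifies the compactness condition of the continuation principle as $(\epsilon,\Gamma)\to0$.

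Each mode of $\epsilon^2(\rho W^*_\rho)_\rho$ is bounded and has a primitive of size $O(\epsilon^2)$, so it tends weakly to zero. If the arguments of the map converge, each mode of the last term in Eq. (12) therefore tends weakly to zero as well. By Lemma 2, the values converge to those of the map $P_0$ defined by the first-order limit problems.

It remains to find the degree of $I-P_0$. The last two components of $P_0$ vanish, and when $p_1=p_2=0$ its value satisfies $\langle m^+\rangle=\bar m$. By the reduction property of the degree, applied twice, we may restrict $P_0$ to the set where $p_1=p_2=0$ and $\langle m\rangle=\bar m$. There it is the map of $z$ given by

$$\mu_s^+=\mu^{+\prime\prime}+2\bar mv+2\Pi(\mu'v),\qquad v_s^++av^{+\prime\prime}=(v^2)'+\frac{1+a}{2s}\mu^{+\prime\prime},$$

with $\mu^+(\delta)=0$ and condition (16) for $(v^+,\mu^+)$.

Let $\Lambda z$ be the part of this map produced by the linear term $2\bar mv$. The operator $\Lambda$ is compact. The map $K_\delta$ is obtained by replacing this term with $2\bar mv^+$, so

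$$I-P_0=(I-\Lambda)(I-K_\delta).$$

A solution of $z=\Lambda z$ satisfies Eqs. (18) and (19) with $G_1=G_2=h=0$, and hence vanishes. Thus $I-\Lambda$ is invertible. The product formula and Eq. (20) show that $I-P_0$ has degree $\pm1$ on $\mathcal O$.

By the continuation principle, $P_{\epsilon,\Gamma}$ has a fixed point in $\mathcal O$ whenever $\epsilon$ and $\Gamma$ are small. By Eq. (7), this means $M\ge M_0$ and $f<f_0$, with no condition on $f$ when $\gamma=0$. At the fixed point $u^+=u$, so $W^*=W^+$, and Eqs. (11) and (12) hold. The bounds above show that $u$ and $W$ are twice continuously differentiable up to the boundary.

On the inner circle $\partial_rw=b+\epsilon^2W_\rho>0$ for small $\epsilon$, which completes Eq. (6). To see that $n>0$, put $\Psi=e^{2w}N$. Then $\nabla\cdot(e^{-2w}\nabla\Psi)=-F<0$, and $\partial_r\Psi=0$ on the wall. By the strong maximum principle and Hopf's lemma, the minimum of $\Psi$ lies on the inner circle, and $\partial_r\Psi>0$ at that point. Since $\partial_r\Psi=2\Psi\,\partial_rw$ there, the minimum is positive.

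Finally, $w'=v$ and

$$u-u_V=2s(\langle m\rangle-\bar m)-\frac{2\delta^2}{s}+4s^2(v'-U'')+2s\delta\chi'.$$

For $z\in B$, the function $\chi$ is bounded in $X^3$ independently of $\delta$, because $0\le y_q\le2$. We first choose $v_*$ close to $U'$, then $B$ small, and then $\delta$ small. This gives Eq. (9) and proves Theorem 1. ∎

## 5. Summary and Discussion

We have proved that the phase-wave model with a uniform supply has stationary branching solutions for all $\nu,g,D,c>0$ and $\gamma\ge0$, and that every finite planar tree occurs. Reference [7] found a transition line in the $(g,D)$ plane for transient branching in a fixed box. No such line limits the existence of stationary branching when the size of the dish and the supply can be adjusted.

The limiting profile also makes the comparison with rivers quantitative. The inward flux per unit angle is proportional to $\rho u_V$, which is the $\eta$ derivative of the mean of $\xi$. As $R\to\infty$, this mean jumps from $\xi_-$ to $\xi_+$ across a branch. The flux of the branch is therefore proportional to $\xi_+-\xi_-$, which in our construction counts the tips upstream. Since $\lambda\eta$ measures transverse distance, Eq. (10) describes a straight branch with direction $(\xi_-+\xi_+)/2$. At each junction the fluxes add, and the outgoing direction is the flux-weighted mean of the incoming directions. The branches lie on the corners of $\max_\xi E$, which are ridges of $\phi$, as observed in Ref. [7].

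Our setting differs from the simulation of Ref. [7], which used a periodic box and removed cells above a threshold concentration. Here the cells leave through a central outlet, and a small phase modulation at the outlet is chosen according to the tree. The trees are slender, and the proof does not give numerical values of $M_0$ and $f_0$. The stability of these solutions under the time evolution is not addressed.
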